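\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,xspace}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\omn}{\textsc{OddMultiwayNodeCut}\xspace}
\newcommand{\ome}{\textsc{OddMultiwayEdgeCut}\xspace}
\newcommand{\dmc}{\textsc{DirectedMultiwayCut}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Odd Multiway Cut in Directed Acyclic Graphs:\\ Linear Time and a Smaller Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd multiway cut problem asks for at most $k$ non-terminal nodes (edges) that meet every odd-length path between terminals. For directed acyclic graphs (DAGs), Chandrasekaran, Mnich and Mozaffari gave a $2^{O(k^2)}n^{O(1)}$-time algorithm, and the recent shadow-removal procedure of Chu et al.\ lowers this to $k^{O(k)}n^{O(1)}$. We give a randomized algorithm with running time $\min\{k,\log n\}^{O(k)}(n+m)$ on DAGs with $n$ nodes and $m$ edges, and a deterministic one with an additional factor $\log^2 n$. The dependence on the input size is thus linear, and the exponential factor is $2^{o(k\log k)}$ whenever $n\le 2^{k^{o(1)}}$. The smaller base comes from a shadow-removal procedure for arbitrary digraphs, which also solves directed multiway cut in time $\min\{k,\log n\}^{O(k)}n^{O(1)}$. Whether a single-exponential algorithm exists remains open.
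\end{abstract}

\section{Introduction}

A multiway cut destroys all paths between a given set of terminals. Its parity variant only has to destroy the paths with an odd number of edges. In \omn we are given a graph, a set $T$ of terminals and an integer $k$, and we look for at most $k$ non-terminal nodes that meet every odd path with both ends in $T$. In \ome we delete edges instead.

In general digraphs even the case $k=0$ is intractable~\cite{LP}, so the natural directed setting is that of directed acyclic graphs (DAGs). There, Chandrasekaran, Mnich and Mozaffari~\cite{CMM} showed that both problems are NP-hard and solvable in time $2^{O(k^2)}n^{O(1)}$. They asked whether the dependence on $k$ can be made single-exponential and the dependence on the input size linear.

\subsection{Our contributions}

We obtain the linear dependence on the input size, and we make partial progress on the dependence on $k$. The algorithm of~\cite{CMM} has three steps. It covers the \emph{shadow} of a solution, that is, the nodes that the solution cuts off from the terminals. It then bypasses the covered nodes by a torso operation, and finally solves an instance of odd cycle transversal. We keep this outline and add three ingredients.

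The first is a shadow-covering procedure that treats large and small important separators differently. The second is a deterministic algorithm that lists the important separators of size at most $k$ from all nodes of a DAG to $T$ in total time $2^{O(k)}(n+m)$. The third is a torso with $O(k^2m)$ edges; the usual one can have $\Omega(n^2)$ edges even if the input is sparse.

\subsection{Related work}

Important separators are due to Marx~\cite{Marx}, and shadow removal to Marx and Razgon~\cite{MR}. Shadow removal was extended to digraphs in~\cite{CHM}, and its overhead was reduced to $2^{O(k^2)}$ in~\cite{CCHM}. Lokshtanov and Ramanujan~\cite{LR} treated odd multiway cut in undirected graphs and introduced the parity-preserving torso.

The work closest to ours is that of Chu, Liu, Lokshtanov, Peng, Tian and Xiao~\cite{Chu}. They reduce the overhead of shadow removal to $k^{O(k)}$ by combining a random coloring with a hitting-set lemma that goes back to Korhonen and Lokshtanov~\cite{KL}. This gives time $k^{O(k)}n^{O(1)}$ for \dmc. Substituting their procedure into~\cite{CMM} gives the same bound for odd multiway cut in DAGs. To our knowledge these are the best previous bounds in terms of $k$. We use both their coloring and their lemma.

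Anand, Lee, Long and Saranurak~\cite{ALLS} list the important separators from all nodes to a fixed sink in randomized time $2^{O(k)}m\log^{O(1)}n$, and use this to speed up shadow removal. Their results are for undirected graphs. For edge cuts in DAGs, Abboud et al.~\cite{Abboud} compute important cuts in reverse topological order, spending time $2^{O(k^2)}$ per edge and sink. Our listing algorithm follows the same order and spends $2^{O(k)}$ per edge.

\subsection{Results}

Throughout, $n$ and $m$ are the numbers of nodes and edges. As in~\cite{CMM}, some nodes (edges) may be protected from deletion. We let $d$ be the number of deletable nodes (edges), assume $1\le k\le d$, and put
\[
  h:=\min\bigl\{k,\ \lceil \log_2(2d/k)\rceil\bigr\}.
\]
Our main theorem is as follows.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that \omn and \ome in DAGs can be solved
\begin{enumerate}
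\item[(i)] in time $(ch)^{2k}(n+m)$ by a randomized algorithm that returns only valid solutions, and returns one with probability at least $1/2$ if one exists;
\item[(ii)] in time $(2h)^{O(k)}(n+m)\log^2 n$ by a deterministic algorithm.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 1.} Since $h\le k$, the bound in (i) is always $k^{O(k)}(n+m)$. It is $2^{o(k\log k)}(n+m)$ if $d\le 2^{k^{o(1)}}$, and $2^{O(k\log\log k)}(n+m)$ if $d\le 2^{(\log k)^{O(1)}}$. For example, when $n=d=k^2$, both the previous algorithm and exhaustive search take time $k^{\Theta(k)}$, while ours takes time $(\log k)^{O(k)}$.

\medskip
\noindent\textbf{Remark 2.} Theorem~\ref{thm:main} does not reach the factor $2^{O(k)}$ asked for in~\cite{CMM}. When $d\ge 2^{k^{\Omega(1)}}$ our factor is $k^{\Theta(k)}$, and the gain over~\cite{Chu} is the linear dependence on the input size.

\medskip
The smaller base does not depend on acyclicity or on parity. In \dmc the deleted nodes must meet every directed path between two distinct terminals.

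\begin{theorem}\label{thm:dmc}
\dmc in arbitrary digraphs can be solved deterministically in time $(2h)^{O(k)}n^{O(1)}$.
\end{theorem}

Our base is logarithmic in $d/k$, whereas that of exhaustive search is linear in $d/k$. This suffices for the method of Fomin et al.~\cite{FGLS}, for which a bound of $k^{O(k)}$ is too weak. For \dmc, the $2^n$ barrier was recently broken by Xiao~\cite{Xiao}.

\begin{corollary}\label{cor:exact}
For some $\varepsilon>0$, \omn and \ome in DAGs can be solved in randomized time $(2-\varepsilon)^d(n+m)^{O(1)}$.
\end{corollary}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Problem & Previous bounds & This work\\
\midrule
Odd multiway cut in DAGs & $2^{O(k^2)}n^{O(1)}$ \cite{CMM} & $(ch)^{2k}(n+m)$, randomized\\
 & $k^{O(k)}n^{O(1)}$ \cite{CMM} with \cite{Chu} & $(2h)^{O(k)}(n+m)\log^2n$\\
\midrule
\dmc & $k^{O(k)}n^{O(1)}$ \cite{Chu} & $(2h)^{O(k)}n^{O(1)}$\\
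\bottomrule
\end{tabular}
\caption{Running times, with $h=\min\{k,\lceil\log_2(2d/k)\rceil\}$.}
\end{table}

\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and collects known tools. Section~\ref{sec:dag} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cons} derives Theorem~\ref{thm:dmc} and Corollary~\ref{cor:exact}. Section~\ref{sec:disc} lists open questions.

\subsection{Preliminaries}\label{sec:prelim}

We use a word RAM with $O(\log(n+m))$-bit words, in which a uniformly random word-sized integer from a given range costs unit time. An instance is a tuple $(G,D,T,k)$, where $D\subseteq V(G)\setminus T$ is the set of deletable nodes. A \emph{$T$-path} is a directed path, possibly of length zero, with both ends in $T$; $T$-walks are defined likewise. A \emph{solution} is a set $M\subseteq D$ with $|M|\le k$ that meets every odd $T$-path. In a DAG every walk is a path.

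It suffices to treat node deletion. Given an instance of \ome, replace each deletable edge $e=uv$ by a path $u\to x_e\to y_e\to v$, and let $D$ consist of the nodes $x_e$. This preserves acyclicity, parities, $k$ and $d$, and the new graph has size $O(n+m)$.

For $M\subseteq D$, the \emph{reverse shadow} $r_G(M)$ consists of the nodes of $G\setminus M$ that cannot reach $T$ in $G\setminus M$. The \emph{forward shadow} is $f_G(M):=r_{G^{\rev}}(M)$, where $G^{\rev}$ is $G$ with all edges reversed. The nodes of $G\setminus M$ in neither shadow form the \emph{core} $c_G(M)$. Equivalently, the core is the set of nodes on $T$-walks of $G\setminus M$. It contains $T$.

A set $S$ \emph{blocks} a set $A$ if every path from $A$ to $T$ contains a node of $S$, possibly its first node. This relation is transitive. We call $S\subseteq D$ \emph{closest} in $(G,D)$ if no other set $S'\subseteq D$ with $|S'|\le|S|$ blocks $S$; compare~\cite{KW}. Define
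\[
\I_\ell(A):=\{S\subseteq D:\ |S|\le\ell,\ S\text{ is closest, and }S\text{ is an inclusion-minimal set blocking }A\},
\]
and write $\I_\ell(v)$ for $\I_\ell(\{v\})$.

For a node $a\notin D\cup T$, an inclusion-minimal set $S\subseteq D$ blocking $a$ is an \emph{important $a\to T$ separator} if no set $S'\subseteq D$ with $|S'|\le|S|$ blocks $a$ and leaves a strict superset of nodes reachable from $a$.

\begin{proposition}[\cite{CLL,CHM}]\label{prop:imp}
In a digraph there are at most $4^\ell$ important $a\to T$ separators of size at most $\ell$, and they can be listed in time $4^\ell n^{O(1)}$.
\end{proposition}

The following facts are standard. We prove them in our notation.

\begin{lemma}\label{lem:closest}
Let $G$ be a digraph and $S\subseteq D$.
\begin{enumerate}
\item[(a)] If $S$ is closest and $S_0\subseteq S$, then $S_0$ is closest, and $S\setminus S_0$ is closest in $(G\setminus S_0,D\setminus S_0)$.
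\item[(b)] If $S$ is closest, every $z\in S$ has a path to $T$ that avoids $S\setminus\{z\}$. If $S$ blocks $A$, this path also avoids $A\setminus\{z\}$.
\item[(c)] There is a closest set $S^*$ with $|S^*|\le|S|$ that is an inclusion-minimal set blocking $S$.
\item[(d)] $|\I_\ell(A)|\le4^\ell$ for every $A$, and $\I_\ell(A)$ can be computed in time $4^\ell n^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $S'\subseteq D$ blocks $S_0$ and $|S'|\le|S_0|$, then $(S\setminus S_0)\cup S'$ blocks $S$ and is no larger. So it equals $S$, which forces $S'=S_0$. For the second statement, if $S'$ blocks $S\setminus S_0$ in $G\setminus S_0$, then $S'\cup S_0$ blocks $S$ in $G$, and we conclude in the same way.

(b) Without such a path, $S\setminus\{z\}$ would block $S$. If the path met $A\setminus\{z\}$, a suffix of it would lead from $A$ to $T$ and avoid $S$.

(c) Let $b(C)$ be the set of nodes blocked by $C$. Among the smallest subsets of $D$ that block $S$, choose $S^*$ with $b(S^*)$ maximal. If $S'\subseteq D$ blocks $S^*$ and $|S'|\le|S^*|$, then $S'$ is another smallest such set, and $b(S')=b(S^*)$. An inclusion-minimal set $C\subseteq D$ blocking $S$ consists exactly of the nodes of $b(C)$ with an out-neighbor outside $b(C)$. Hence $S'=S^*$.

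(d) Add a protected node $a$ with edges to all of $A$, and let $S\in\I_\ell(A)$. Suppose $S'\subseteq D$ blocks $a$, is no larger than $S$, and leaves reachable from $a$ all the nodes that $S$ does. By minimality, every node of $S$ has an in-neighbor among those nodes. So $S'$ blocks $S$, and $S'=S$. Thus $S$ is important, and Proposition~\ref{prop:imp} applies. To test whether a listed set $S$ is closest, check for each $s\in S$, by a minimum cut computation, whether at most $|S|$ nodes of $D\setminus\{s\}$ block $S$.
\end{proof}

An \emph{odd cycle transversal} of an undirected graph is a node set whose removal leaves a bipartite graph.

\begin{proposition}[\cite{IOY,RS}]\label{prop:oct}
Given an undirected graph $H$, a set $D\subseteq V(H)$ and $k\ge1$, one can find an odd cycle transversal $N\subseteq D$ with $|N|\le k$, or report that none exists, in deterministic time $4^kk^{O(1)}(|V(H)|+|E(H)|)$.
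\end{proposition}

The cited papers treat $D=V(H)$. The general case follows by replacing each node outside $D$ with $k+1$ non-adjacent twins, and dropping all twins from the transversal that is found.

\section{A faster algorithm for \omn in DAGs}\label{sec:dag}

We call an instance \emph{easy} if it has a solution $M$ with $D\setminus M\subseteq c_G(M)$. In other words, every node in a shadow of $M$ is protected. We first solve easy instances, and then show how to make an instance easy by shrinking $D$.

\subsection{Easy instances}

\begin{theorem}\label{thm:easy}
There is a deterministic algorithm that, given an instance on a DAG, returns either a solution or ``failure'' in time $4^kk^{O(1)}(n+m)$. On easy instances it returns a solution.
\end{theorem}

For $K\subseteq V(G)$, a \emph{$K$-link} is a path with at least one edge whose ends lie in $K$ and whose internal nodes do not. Its \emph{type} is the triple $(u,w,\pi)$ of its first node, its last node and the parity of its length. We prove the next lemma in Section~\ref{sec:torso}.

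\begin{lemma}\label{lem:torso}
Given an instance on a DAG, one can compute in time $k^{O(1)}(n+m)$ a set $K\supseteq D\cup T$ and a list of length at most $4k^2m$ consisting of the types of all $K$-links. Moreover, every $M\subseteq D$ with $|M|\le k$ and $D\setminus M\subseteq c_G(M)$ satisfies $K\setminus M\subseteq c_G(M)$.
\end{lemma}

Given this lemma, the reduction to odd cycle transversal follows~\cite{CMM}.

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Build an undirected graph $H$, starting from the node set $K$. For each odd type $(u,w,1)$, add the edge $uw$. For each even type $(u,w,0)$, add a new node adjacent to $u$ and $w$. Finally add a node $z$ adjacent to all terminals. Apply Proposition~\ref{prop:oct} to $(H,D,k)$, and return the transversal if there is one.

Suppose $N$ is returned. A $T$-path of $G\setminus N$ splits into $K$-links, so it gives a walk of the same parity between terminals of $H\setminus N$. All terminals are adjacent to $z$ and $H\setminus N$ is bipartite, so this walk is even. Hence $N$ is a solution.

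Now let $M$ witness that the instance is easy. We show that $H\setminus M$ is bipartite. By Lemma~\ref{lem:torso}, each $v\in K\setminus M$ has a path from $T$ and a path to $T$ in $G\setminus M$. Any two such paths concatenate to a $T$-path, which is even. Therefore all paths from $T$ to $v$ in $G\setminus M$ have the same parity $\chi(v)$, and $\chi=0$ on $T$.

A $K$-link of type $(u,w,\pi)$ with $u,w\notin M$ avoids $M$, because $M\subseteq K$. Thus $\chi(w)\equiv\chi(u)+\pi\pmod 2$. It follows that $\chi$ is a proper $2$-coloring of $H[K\setminus M]$, and that the remaining neighbors of each added node all have the same color. The added nodes are pairwise non-adjacent, so $\chi$ extends to $H\setminus M$.
\end{proof}

\subsection{A sparse parity-preserving torso}\label{sec:torso}

The choice $K=D\cup T$ gives the torso of~\cite{LR,CMM}. We also keep those protected nodes whose removal would create many edges. Such nodes turn out to lie in the core.

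\begin{proof}[Proof of Lemma~\ref{lem:torso}]
Put $K_0=D\cup T$. For a node $v$, let $\In(v)$ be the set of pairs $(u,\pi)$ such that $u\in K_0$ and some $u\to v$ path of parity $\pi$ meets $K_0$ only in $u$. Define $\Out(v)$ in the same way with paths from $v$ to $K_0$. For $v\in K_0$ both sets equal $\{(v,0)\}$.

Let $L$ be the set of nodes $v\notin K_0$ such that at most $k$ distinct nodes occur in $\In(v)$, and define $L'$ likewise using $\Out(v)$. Set
\[
K:=V(G)\setminus(L\cup L').
\]

Let $M$ be as in the statement. Then $K_0\setminus M\subseteq c_G(M)$. If $v\in K\setminus K_0$, some node $u\notin M$ occurs in $\In(v)$. The node $u$ is in the core and the corresponding path avoids $M$, so $v$ is reachable from $T$ in $G\setminus M$. Symmetrically, $v$ reaches $T$. Hence $K\setminus M\subseteq c_G(M)$.

For $v\notin K_0$, the set $\In(v)$ is the union of the sets of its in-neighbors with all parities flipped. In particular,
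\begin{equation}\label{eq:L}
\text{every in-neighbor of a node of $L$ lies in $K_0\cup L$.}
\end{equation}
So one pass in topological order computes $L$ and the sets $\In(v)$ for $v\in L$. We give up on $v$ as soon as it has an in-neighbor outside $K_0\cup L$ or its union involves more than $k$ nodes. This costs $k^{O(1)}$ per edge. We treat $L'$ symmetrically. Afterwards, redefine $\In(v)=\Out(v)=\{(v,0)\}$ for all $v\in K$.

For every edge $ab$ with $a\in K\cup L$ and $b\in K\cup L'$, list the triples
\[
(u,\ w,\ \pi+1+\pi' \bmod 2)\qquad\text{with }(u,\pi)\in\In(a),\ (w,\pi')\in\Out(b).
\]
There are at most $4k^2$ triples per edge. By~\eqref{eq:L}, its analogue for $L'$, and acyclicity, each is the type of a $K$-link.

Conversely, take a $K$-link. By~\eqref{eq:L}, its internal nodes in $L$ form an initial segment of its interior. Let $a$ be the last node of this segment, or the first node of the link if the segment is empty. The next node $b$ lies in $K\cup L'$. If $a\in L$ then the link starts in $K_0$, and if $b\in L'$ then it ends in $K_0$. So its type is listed for the edge $ab$.
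\end{proof}

\subsection{Difficult instances}

The next lemma is our shadow-covering procedure. It holds for every digraph and every family of $T$-paths, and the algorithm does not need to know the family.

\begin{lemma}\label{lem:container}
There is a randomized algorithm that, given $(G,D,T,k)$, returns a set $D'\subseteq D$ with the following property. Let $\mathcal F$ be a family of $T$-paths that can be hit by at most $k$ nodes of $D$. Then there is a set $M\subseteq D$ with $|M|\le k$ that hits $\mathcal F$ and satisfies
\[
\Pr\bigl[\,M\subseteq D'\text{ and }D'\setminus M\subseteq c_G(M)\,\bigr]\ \ge\ (256h)^{-2k}.
\]
The algorithm takes time $2^{O(k)}n^{O(1)}$, and time $2^{O(k)}(n+m)$ if $G$ is a DAG.
\end{lemma}

Before proving the lemma, we deduce the first part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Sample $D'$ by Lemma~\ref{lem:container}, and apply Theorem~\ref{thm:easy} to $(G,D',T,k)$. Do this $(256h)^{2k}$ times independently. Any set returned is a solution of the input instance. If a solution exists, take $\mathcal F$ to be the family of odd $T$-paths. Then with probability at least $1-1/e$ one of the sampled instances is easy. Each trial takes time $2^{O(k)}(n+m)$.
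\end{proof}

We first cover the reverse shadow of a closest set. We need the hitting-set lemma of~\cite{KL,Chu}, and include a proof of the directed form that we use.

\begin{lemma}\label{lem:witness}
Let $P$ be a path from a node $x$ to $T$ in a digraph $G$, and let $\ell\ge1$. There is a set $W\subseteq V(P)\setminus\{x\}$ with $|W|\le\ell$ that meets every closest set $S$ with $|S|\le\ell$ and $x\in r_G(S)$.
\end{lemma}

\begin{proof}
Let $N^+(U)$ be the set of nodes outside $U$ with an in-neighbor in $U$. The function $|N^+(\cdot)|$ is submodular. Call $U\subseteq V(G)\setminus T$ \emph{enclosed} if $N^+(U)\subseteq D$. Enclosed sets are closed under union and intersection, and $N^+(U)$ blocks an enclosed set $U$.

Write $P=(p_0,p_1,\dots)$. Let $\lambda_i$ be the minimum of $|N^+(U)|$ over enclosed sets $U\supseteq\{p_0,\dots,p_i\}$, or $\infty$ if there is none. Then $1\le\lambda_0\le\lambda_1\le\cdots$, so the set
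\[
W:=\{p_{i+1}:\ \lambda_i\le\ell\text{ and }\lambda_{i+1}>\lambda_i\}
\]
has at most $\ell$ nodes.

Given $S$, put $U=r_G(S)$. Then $N^+(U)\subseteq S$, so $U$ is enclosed, and $N^+(U)$ is closest by Lemma~\ref{lem:closest}(a). Let $p_{i+1}$ be the first node of $P$ outside $U$. Then $p_{i+1}\in N^+(U)$ and $\lambda_i\le\ell$.

Suppose that $\lambda_{i+1}=\lambda_i$, and let $U'$ attain $\lambda_{i+1}$. Since $|N^+(U\cap U')|\ge\lambda_i=|N^+(U')|$, submodularity gives $|N^+(U\cup U')|\le|N^+(U)|$. The set $N^+(U\cup U')$ blocks $N^+(U)$ and does not contain $p_{i+1}$. This contradicts the fact that $N^+(U)$ is closest. Hence $p_{i+1}\in W\cap S$.
\end{proof}

Chu et al.~\cite{Chu} apply this lemma with $\ell=k$ to each of the $k$ solution nodes. Their random coloring must then separate $k$ nodes from $k^2$ others, which is the source of the overhead $k^{O(k)}$.

We apply it with $\ell=h$, so the coloring only covers the shadow nodes that are blocked by at most $h$ solution nodes. A shadow node that needs more is guessed outright, together with the solution nodes that block it. We call such a node an \emph{anchor}. Each anchor reveals more than $h$ new solution nodes, and $h$ is large enough that all the guesses together cost only $2^{O(k)}$. Algorithm~\ref{alg:rev} implements this. It fixes an arbitrary order of $D$, and its families $\I_\ell(\cdot)$ refer to $(G\setminus X_0,D\setminus X_0)$ for the current set $X_0$.

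\begin{algorithm}[ht]
\caption{$\mathtt{AvoidReverseShadow}(G,D,T,k,h)$}\label{alg:rev}
\begin{algorithmic}[1]
\State Choose $j$ uniformly from $\{0,\dots,\min(|D|,\lfloor k/(h+1)\rfloor)\}$, and a uniform $j$-subset $A\subseteq D$.\label{l:anchors}
\State $X_0\gets\emptyset$
\For{$a\in A$, in order}\label{l:loop}
\State Choose $\ell\in\{1,\dots,k\}$ with probability $2^{-\ell}$; with the remaining probability skip $a$.
\State If $a\notin X_0$ and $\I_\ell(a)\ne\emptyset$, add the nodes of a uniform member of $\I_\ell(a)$ to $X_0$.\label{l:endloop}
\EndFor
\State Put each node of $D\setminus X_0$ into a set $R$ independently with probability $1/(2h)$.\label{l:color}
\State $Z\gets\{v\in D\setminus X_0:\ \text{some }S\in\I_h(v)\text{ satisfies }S\subseteq R\setminus\{v\}\}$
\State \Return $D\setminus Z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:oneside}
Let $|D|\le d$, and let $X$ be closest in $(G,D)$ with $|X|\le k$. With probability at least $(256h)^{-k}$, the output of Algorithm~\ref{alg:rev} contains $X$ and is disjoint from $r_G(X)$.
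\end{lemma}

\begin{proof}
We describe a successful run and bound its probability.

\emph{The anchors.} Start with $X_0=\emptyset$, and scan the nodes $v\in D\cap r_G(X)$ in order. At $v$, choose an inclusion-minimal set $S_v\subseteq X\setminus X_0$ that blocks $v$ in $G\setminus X_0$. By Lemma~\ref{lem:closest}(a), $S_v$ belongs to the current family $\I_{|S_v|}(v)$. If $|S_v|>h$, declare $v$ an anchor and add $S_v$ to $X_0$. Let $A^*$ be the set of anchors, and $X^*$ the final value of $X_0$.

The sets $S_v$ with $v\in A^*$ are disjoint subsets of $X$, so $|A^*|\le k/(h+1)$. Every scanned node $v$ is blocked in $G\setminus X^*$ by $S_v\setminus X^*$, which is empty if $v$ is an anchor. Therefore
\begin{equation}\label{eq:small}
\text{each $v\in D\cap r_G(X)$ is blocked in $G\setminus X^*$ by at most $h$ nodes of $X\setminus X^*$.}
\end{equation}

\emph{Guessing the anchors.} If $h=k$, then $A=A^*=\emptyset$. Otherwise $d/k\le2^{h-1}$. The function $t\mapsto(ed/t)^t$ increases on $(0,d]$, and $|A^*|\le k/h\le d$. Using $eh\le2^{h+1}$, we get
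\[
\binom{|D|}{|A^*|}\le\Bigl(\frac{edh}{k}\Bigr)^{k/h}\le\bigl(eh\,2^{h-1}\bigr)^{k/h}\le4^k.
\]
There are at most $2^k$ choices for $j$, so $A=A^*$ with probability at least $8^{-k}$. Given this and all earlier correct choices, Lemma~\ref{lem:closest}(d) shows that the loop picks $\ell=|S_a|$ and then $S_a$ with probability at least $8^{-|S_a|}$. Hence $X_0=X^*$ at line~\ref{l:color} with probability at least $64^{-k}$. Condition on this event.

\emph{The coloring.} For each $x\in X\setminus X^*$, Lemma~\ref{lem:closest}(b) gives a path from $x$ to $T$ that avoids $X\setminus\{x\}$. Apply Lemma~\ref{lem:witness} to this path in $G\setminus X^*$ with $\ell=h$, and call the resulting set $W_x$. The union $W$ of these sets is disjoint from $X$ and has at most $kh$ nodes. Thus
\[
\Pr[\,X\setminus X^*\subseteq R\text{ and }W\cap R=\emptyset\,]\ \ge\ (2h)^{-k}\Bigl(1-\frac1{2h}\Bigr)^{kh}\ \ge\ (4h)^{-k}.
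\]

Suppose this event occurs. For $v\in D\cap r_G(X)$, statement~\eqref{eq:small} and Lemma~\ref{lem:closest}(a) give a member of $\I_h(v)$ inside $X\setminus X^*\subseteq R\setminus\{v\}$. So $v\in Z$. For $x\in X\setminus X^*$, every member of $\I_h(x)$ that avoids $x$ meets $W_x$, and hence is not contained in $R$. So $x\notin Z$. Finally, $Z$ avoids $X^*$ by definition. The total probability is at least $64^{-k}(4h)^{-k}=(256h)^{-k}$.
\end{proof}

The running time in DAGs rests on the following lemma, proved in Section~\ref{sec:lists}.

\begin{lemma}\label{lem:lists}
In a DAG, for any $\ell\ge1$, the families $\I_\ell(v)$ for all nodes $v$ can be computed deterministically in total time $2^{O(\ell)}(n+m)$.
\end{lemma}

To cover both shadows we run Algorithm~\ref{alg:rev} twice and choose the solution extremally, as in~\cite{CHM,CMM}.

\begin{proof}[Proof of Lemma~\ref{lem:container}]
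Let $D_1$ be the output of Algorithm~\ref{alg:rev} on $(G,D)$, and let $D'$ be its output on $(G^{\rev},D_1)$. Both runs use the same $k$ and $h$, and independent randomness. Each run computes families $\I_\ell(\cdot)$ with $\ell\le k$ in at most $k+1$ graphs. The running times therefore follow from Lemmas~\ref{lem:closest}(d) and~\ref{lem:lists}.

If $M'\subseteq D$ blocks $M$ in $G$ or in $G^{\rev}$, then every $T$-walk that meets $M$ also meets $M'$. In that case
\begin{equation}\label{eq:push}
M'\text{ hits $\mathcal F$ whenever $M$ does, and } c_G(M')\subseteq c_G(M).
\end{equation}
Among the smallest subsets of $D$ that hit $\mathcal F$, choose $M$ with $|c_G(M)|$ minimum. By~\eqref{eq:push} and Lemma~\ref{lem:closest}(c), we may take $M$ to be closest in $(G,D)$. By Lemma~\ref{lem:oneside}, with probability at least $(256h)^{-k}$ we have $M\subseteq D_1\subseteq D\setminus r_G(M)$. Fix such a set $D_1$.

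We claim that $M$ is closest in $(G^{\rev},D_1)$. Let $M'\subseteq D_1$ be the closest set that Lemma~\ref{lem:closest}(c) gives for $M$ in $(G^{\rev},D_1)$. By~\eqref{eq:push} and the choice of $M$, we have $|M'|=|M|$ and $c_G(M')=c_G(M)$. Suppose $v\in M'\setminus M$. Then $v\notin r_G(M)$, because $v\in D_1$. Also $v\notin f_G(M)$, by Lemma~\ref{lem:closest}(b) applied in $G^{\rev}$. So $v\in c_G(M)=c_G(M')$, which contradicts $v\in M'$. Hence $M'=M$, as claimed.

A second application of Lemma~\ref{lem:oneside} gives $M\subseteq D'\subseteq D_1\setminus f_G(M)$ with probability at least $(256h)^{-k}$. Then $D'\setminus M\subseteq c_G(M)$.
\end{proof}

\subsection{Important separators from all nodes}\label{sec:lists}

We add the out-neighbors of a node one at a time, and prune the list after each addition. The point is that the pruning never inspects the graph: it uses only lists that were computed earlier. We fix $\ell$ and write $\I$ for $\I_\ell$. For sets $S,S'\subseteq D$, put
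\[
B(S,S'):=\{s\in S\setminus S':\ S'\text{ contains a member of }\I(s)\}.
\]

\begin{claim}\label{cl:prune}
Let $\mathcal C\supseteq\I(A)$ be a family of subsets of $D$ of size at most $\ell$, each of which blocks $A$. A set $S\in\mathcal C$ lies outside $\I(A)$ if and only if some $S'\in\mathcal C$ satisfies
\[
S'\subsetneq S\qquad\text{or}\qquad|B(S,S')|\ge\max\{1,|S'\setminus S|\}.
\]
\end{claim}

\begin{proof}
Under the first condition, $S$ is not minimal. Under the second, the set $(S\setminus B(S,S'))\cup S'$ blocks $S$, differs from $S$ and is no larger, so $S$ is not closest.

Conversely, let $S\notin\I(A)$. Choose an inclusion-minimal $S_0\subseteq S$ that blocks $A$, and let $S_1$ be the closest set that Lemma~\ref{lem:closest}(c) gives for $S_0$. We show that $S_1\in\I(A)$. It blocks $A$ and has size at most $\ell$, so only minimality is in question.

Suppose that $S_1\setminus\{z\}$ blocks $A$ for some $z\in S_1$. Since $S_1$ blocks $S_0$ minimally, some $s\in S_0$ has a path to $T$ that avoids $S_1\setminus\{z\}$. Since $S_0$ blocks $A$ minimally, some path $Q$ from $A$ to $s$ meets $S_0$ only in $s$. Hence $Q$ contains a node $z'\in S_1\setminus\{z\}$ with $z'\ne s$, and so $z'\notin S_0$. By Lemma~\ref{lem:closest}(b), $z'$ has a path to $T$ that avoids $S_0$. Together with the part of $Q$ up to $z'$, this contradicts the fact that $S_0$ blocks $A$.

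So $S_1\in\I(A)\subseteq\mathcal C$, and in particular $S_1\ne S$. If $S_1=S_0$, the first condition holds with $S'=S_1$. Otherwise $S_0\setminus S_1$ is non-empty. Each of its nodes $s$ is blocked by $S_1$, so $S_1$ contains a member of $\I(s)$ by Lemma~\ref{lem:closest}(a). Therefore
\[
|B(S,S_1)|\ge|S_0\setminus S_1|\ge|S_1\setminus S_0|\ge|S_1\setminus S|,
\]
and the second condition holds with $S'=S_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Process the nodes in reverse topological order. For a terminal $v$ we have $\I(v)=\emptyset$. Let $v$ be a non-terminal with out-neighbors $w_1,\dots,w_t$, and put $A_i=\{w_1,\dots,w_i\}$. Starting from $\I(A_0)=\{\emptyset\}$, we compute $\I(A_i)$ from the family
\[
\mathcal C_i:=\{S\cup S':\ S\in\I(A_{i-1}),\ S'\in\I(w_i),\ |S\cup S'|\le\ell\}.
\]
Every member of $\mathcal C_i$ blocks $A_i$. A member of $\I(A_i)$ contains a minimal set blocking $A_{i-1}$ and a minimal set blocking $w_i$. Both are closest by Lemma~\ref{lem:closest}(a), and by minimality the member is their union. So $\I(A_i)\subseteq\mathcal C_i$.

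All nodes in members of $\mathcal C_i$ are reachable from $A_i$, so their families are already known. We can therefore extract $\I(A_i)$ by Claim~\ref{cl:prune}. Since $|\mathcal C_i|\le16^\ell$ and each known family has at most $4^\ell$ members, this takes time $2^{O(\ell)}$ for the edge $vw_i$.

By acyclicity, no member of $\I(A_t)$ contains $v$. A set avoiding $v$ blocks $v$ if and only if it blocks $A_t$. So the members of $\I(v)$ that avoid $v$ are exactly those of $\I(A_t)$. The only other possible member is $\{v\}$. It is a member if and only if $v\in D$ and no other subset of $D$ of size at most one blocks $v$. By Lemma~\ref{lem:closest}(a) and (c), the latter holds if and only if $\I(A_t)$ has no member of size at most one.
\end{proof}

\subsection{Derandomization}\label{sec:derand}

We use two known constructions.

\begin{proposition}[\cite{NSS}]\label{prop:split}
One can construct, in time $q^{O(1)}n\log n$, a family of $q^{O(1)}\log n$ maps $[n]\to[q^2]$ such that every subset of $[n]$ of size at most $q$ is mapped injectively by one of them.
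\end{proposition}

\begin{proposition}[\cite{LLSZ}]\label{prop:rect}
One can construct, in time polynomial in $ab/\delta$, a subset of $[a]^b$ that meets every product set $Y_1\times\dots\times Y_b\subseteq[a]^b$ of size at least $\delta a^b$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
In lines~\ref{l:anchors}--\ref{l:endloop} of Algorithm~\ref{alg:rev}, try all choices in which the values $\ell$ sum to at most $k$. By the counts in the proof of Lemma~\ref{lem:oneside}, there are $2^{O(k)}$ of them.

That proof requires only one thing of $R$: it must contain a given set of at most $k$ nodes and avoid a given disjoint set of at most $kh$ nodes. Take $q=k(h+1)$, $a=2h$, $b=q^2$ and $\delta=(4h)^{-k}$. For each map $g$ from Proposition~\ref{prop:split} and each point $y$ from Proposition~\ref{prop:rect}, try
\[
R=\{v\in D\setminus X_0:\ y_{g(v)}=1\}.
\]
Some $g$ is injective on the union of the two given sets. For this $g$, the suitable points $y$ form a product set of density at least $\delta$, so one of them is tried.

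Thus each run of Algorithm~\ref{alg:rev} is replaced by $(2h)^{O(k)}\log n$ deterministic runs. Doing this for both runs in Lemma~\ref{lem:container} gives $(2h)^{O(k)}\log^2n$ sets $D'$, one of which has the property stated there. We apply Theorem~\ref{thm:easy} to each.
\end{proof}

\section{Further consequences}\label{sec:cons}

\subsection{\dmc in arbitrary digraphs}

We combine the new covering procedure with the reduction to undirected graphs from~\cite{CHM}.

\begin{proof}[Proof of Theorem~\ref{thm:dmc}]
Let $\mathcal F$ be the family of paths between distinct terminals. Generate the sets $D'$ of Section~\ref{sec:derand}, computing the families $\I_\ell(\cdot)$ by Lemma~\ref{lem:closest}(d). For each $D'$, let $H$ be the undirected graph on $K=D'\cup T$ in which two nodes are adjacent if a $K$-link joins them. Search for at most $k$ non-terminals that separate all terminals from each other in $H$. This takes time $4^kn^{O(1)}$~\cite{CLL}. Every path of $\mathcal F$ splits into $K$-links, so any set found hits $\mathcal F$.

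If the instance is solvable, then for some $D'$ there is a set $M\subseteq D'$ of at most $k$ nodes that hits $\mathcal F$ and satisfies $K\setminus M\subseteq c_G(M)$. In $G\setminus M$, each $v\in K\setminus M$ reaches a terminal and is reached from a terminal. All these terminals must be the same terminal $\tau(v)$. A $K$-link with both ends outside $M$ avoids $M$, so its ends have the same value of $\tau$. Since $\tau(t)=t$ for $t\in T$, the set $M$ separates the terminals in $H$.
\end{proof}

\subsection{Faster than exhaustive search}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
We sample part of the solution, as in~\cite{FGLS}. If a solution exists, one of size exactly $k$ exists. If $k\le d/3$ or $k\ge2d/3$, try all $\binom dk\le1.89^d$ sets.

Otherwise, fix a constant $0<\alpha<1/3$ so small that $3\alpha\,(c\log_2(8/\alpha))^2\le1/2$. We may assume $d\ge2/\alpha$. Put $r=\lfloor\alpha d\rfloor$. Delete a uniformly random set of $k-r$ deletable nodes, and apply Theorem~\ref{thm:main}(i) with parameter $r$. Since $r\ge\alpha d/2$, this takes time at most $(c\log_2(8/\alpha))^{2r}(n+m)$. The deleted set lies in a fixed solution of size $k$ with probability
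\[
\binom{k}{k-r}\Big/\binom{d}{k-r}=\binom{d-k+r}{r}\Big/\binom dk\ \ge\ 2^{-d}(3\alpha)^{-r}.
\]
So $O(2^d(3\alpha)^r)$ trials suffice, and they take total time $O(2^{d-r}(n+m))$.
\end{proof}

\section{Discussion}\label{sec:disc}

The main question left from~\cite{CMM} is whether odd multiway cut in DAGs can be solved in time $2^{O(k)}n^{O(1)}$. In our algorithm, every step costs only $2^{O(k)}$ except the coloring in line~\ref{l:color} of Algorithm~\ref{alg:rev}. In the other direction, Theorems~\ref{thm:main} and~\ref{thm:dmc} show that a lower bound of $k^{\Omega(k)}$ for either problem would need instances with $2^{k^{\Omega(1)}}$ deletable nodes.

Two smaller questions concern the dependence on the input size. Can the factor $\log^2n$ in Theorem~\ref{thm:main}(ii) be removed? Does Lemma~\ref{lem:lists} hold in arbitrary digraphs? The latter would make Lemma~\ref{lem:container} run in linear time for all digraphs.

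\end{document}
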